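\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quasi-compactness from exponential convergence, with application to classical and quantum quasi-stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove a converse to the quasi-compactness method. Consider a positive operator on the predual of a von Neumann algebra and an order ideal of initial conditions. If the iterates, tested against bounded observables, approach a finite-dimensional subspace of this ideal exponentially fast, then the operator is quasi-compact on a larger order ideal. No irreducibility, minorization, conservation of mass or uniformity of the rate is assumed.

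We then build Lyapunov functions. For positive kernels, we deduce that the Lyapunov and domination criterion of Villemonais is necessary for exponential convergence in total variation towards a finite decomposition, including in reducible and periodic situations. For positive maps on trace class operators, we show that exponential convergence is equivalent to the existence of a Lyapunov operator with compact inverse, and we obtain a sharp domination inequality for the essential spectral radius.

As an application, we prove a quantum version of the geometric ergodicity theorem of Kendall, Nummelin--Tuominen and Meyn--Tweedie. For an irreducible aperiodic quantum channel on a separable Hilbert space, exponential decay of correlations, a drift condition, uniform ergodicity in a weighted trace norm and an exponential moment for a monitored return time are all equivalent.
\end{abstract}

\section{Introduction}
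\label{sec:intro}

A standard way to prove that an absorbed Markov process converges exponentially fast to a quasi-stationary distribution is to find a Lyapunov function $V$ and to show that the transition operator is quasi-compact in the norm weighted by $V$. Following Wu~\cite{Wu} and Hennion~\cite{Hennion}, Villemonais~\cite{Villemonais} showed that this requires no regularity and no irreducibility: a Lyapunov inequality and a local domination by a compact operator are enough, and they yield a finite asymptotic decomposition of the iterates. This leaves open whether the method is complete, or whether a process may converge exponentially fast without being quasi-compact on any such space.

Our first goal is to show that the method is complete. Starting from a convergence property for bounded observables, we construct a space on which the operator is quasi-compact and whose norm is monotone, so that domination arguments apply to it. From this space we extract a Lyapunov function.

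Our second goal is to obtain the same theory for quantum Markov chains, where measures are replaced by trace class operators. These do not form a lattice, and checking whether the chain has returned to a given state modifies its evolution. Hence neither the lattice arguments of~\cite{Villemonais} nor the usual regeneration arguments apply directly.

\medskip

For irreducible Markov chains, converse results go back to Kendall~\cite{Kendall} and Vere-Jones~\cite{VereJones}, and were extended to general state spaces in~\cite{NummelinTweedie,NummelinTuominen}. They culminate in the equivalence between geometric convergence, exponential moments of return times, a drift condition and a spectral gap in a weighted supremum norm; see \cite[Chapters~15 and~16]{MeynTweedie} and~\cite{KontoyiannisMeyn,GallegosEtAl}. These proofs rely on a small set and on the renewal equation. In the non-conservative case, necessary and sufficient conditions are given in~\cite{CV16,BansayeEtAl,CV20} for convergence to a rank one limit, uniformly or in a weighted norm which is given in advance. Sufficient conditions for reducible processes are given in~\cite{CV22,Villemonais}.

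In the quantum setting, Lyapunov operators have been used to construct invariant states~\cite{FagnolaRebolledo} and to propagate moments~\cite{GondolfEtAl}. Exponential convergence has been obtained under sufficient conditions, such as those of~\cite{MoussetAmini} or the global Doeblin conditions of~\cite{KaniaNiwinski}. Weights cannot be avoided in general: irreducible Gaussian semigroups with stable drift have no spectral gap on the whole trace class~\cite{FagnolaLi}. We are not aware of an earlier construction of a Lyapunov operator from the decay of correlations.

Our first main result, Theorem~\ref{thm:main}, holds for a positive operator on the predual of any von Neumann algebra. It states that weak exponential convergence towards a finite-dimensional space implies quasi-compactness on an order ideal. The proof uses no renewal equation. It rests on the observation that a piece of mass $e^{-k}$ of the initial condition reaches equilibrium in a time of order $k$, up to an error which is a piece of much smaller mass. We give these pieces weights that decrease exponentially during this time, in a way reminiscent of the norms used on towers~\cite{Young} and on countable Markov shifts~\cite{CyrSarig}.

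Our second main result identifies the space with a weighted space in the two basic situations. For kernels, Theorem~\ref{thm:kernel} shows that the criterion of~\cite{Villemonais}, applied to a power of the kernel, is necessary as well as sufficient. For positive maps on the trace class, Theorem~\ref{thm:quantum} shows that exponential convergence is equivalent to a drift condition for an operator with compact inverse. The sufficiency comes from the inequality $r_{ess}(\Phi)^2\leq r(\Phi)\,r_{ess}(\Psi)$ for $0\leq\Phi\leq\Psi$. This inequality is sharp, so the monotonicity of the essential spectral radius, proved for kernels in~\cite{Villemonais}, fails for quantum maps.

We finally apply these results to quasi-stationary states and to quantum channels. The main application is Theorem~\ref{thm:kendall}, which extends to infinite-dimensional quantum channels the classical equivalences recalled above.

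\medskip
Section~\ref{sec:converse} contains the general construction. Lyapunov functions and Lyapunov operators are built in Section~\ref{sec:Lyap}, and the applications are given in Section~\ref{sec:applis}.

\section{Quasi-compactness from exponential convergence}
\label{sec:converse}

In this section, we introduce solid spaces and prove that exponential convergence implies quasi-compactness on one of them.

Let $M$ be a von Neumann algebra and let $(L,\|\cdot\|)$ be the real Banach space of its self-adjoint normal functionals, with positive cone $L_+$. The two main examples are the finite signed measures on a measurable space, with the total variation norm (the dual of this space is a commutative von Neumann algebra), and the self-adjoint trace class operators on a Hilbert space, with $\sigma(a)=\tr(\sigma a)$. A \textit{state} is an element of $L_+$ of norm one. We write $\pm x\leq y$ for $-y\leq x\leq y$, which implies $\|x\|\leq\|y\|=y(1)$. If $x=x_+-x_-$ is the Jordan decomposition, then $|x|=x_++x_-$ satisfies $\pm x\leq|x|$ and has the same norm as $x$. The letter $C$ denotes constants which may change from line to line.

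\begin{definition}
A \textit{solid space} is a Banach space $Y$, continuously embedded in $L$, with the following property: an element $x\in L$ belongs to $Y$ if and only if $\pm x\leq y$ for some $y\in Y$, and then
\[
\|x\|_Y=\inf\{\|y\|_Y:\ y\in Y,\ \pm x\leq y\}.
\]
We set $Y_+=Y\cap L_+$.
\end{definition}

Every bounded set $\mathcal A\subset L_+$ \textit{generates} a solid space. It consists of the $x\in L$ such that $\pm x\leq\sum_i c_iw_i$, with $w_i\in\mathcal A$, $c_i\geq0$ and $\sum_ic_i<\infty$, and the norm is the infimum of $\sum_ic_i$. This space is complete because, $L_+$ being closed, absolutely summable series converge in it. We denote by $L_\omega$ the space generated by a single $\omega\in L_+$. The norm of a positive operator on a solid space can be computed on positive elements, and is therefore monotone in the operator.

Spectral notions refer to complexifications. For a bounded operator $T$, we write $r(T)$ for the spectral radius and $r_{ess}(T)=\lim_n\inf_K\|T^n-K\|^{1/n}$, where $K$ ranges over compact operators. The operator is \textit{quasi-compact} if $r_{ess}(T)<r(T)$. The space is then the direct sum of two closed invariant subspaces: a finite-dimensional one $G\neq\{0\}$, on which all eigenvalues have modulus $r(T)$, and one on which the spectral radius is smaller than $r(T)$ (see~\cite{HennionHerve}). We call $G$ the \textit{peripheral subspace}. If moreover $T$ preserves a closed generating cone, then $r(T)$ is an eigenvalue with an eigenvector in this cone (Krein--Rutman theorem, see~\cite{Nussbaum}).

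Let $\Phi$ be a bounded positive operator on $L$, and let $Y$ be a solid space of initial conditions. We do not assume that $\Phi$ preserves $Y$. The growth rate of $\Phi$ from $Y$ is
\[
r_Y:=\sup_{\sigma\in Y}\ \limsup_{n\to\infty}\|\Phi^n\sigma\|^{1/n}.
\]

\medskip\noindent\textbf{Assumption (E).} There exists a finite-dimensional subspace $F\subset Y$ such that
\[
\limsup_{n\to\infty}|(\Phi^n\sigma)(a)|^{1/n}<r_Y
\]
for all $\sigma\in Y$ and all $a$ in $F^\perp:=\{a=a^*\in M:\ f(a)=0\ \text{for all }f\in F\}$.

\medskip
If $\Phi$ is quasi-compact on a solid space $Y$, then its spectral radius is $r_Y$ and (E) holds with $F=G$. The next theorem is the converse.

\begin{theorem}
\label{thm:main}
If Assumption~(E) holds, then there exists a solid space $X\supset Y$ on which $\Phi$ is quasi-compact, with spectral radius $r_Y$ and with peripheral subspace contained in $F$. In addition:
\begin{enumerate}[i)]
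\item there exists $\kappa\in(0,1)$ such that $\|e\|_X\leq C\|e\|_Y^{1-\kappa}\|e\|^\kappa$ for all $e\in Y$;
\item if $Y=L_\omega$, there exists $\tilde\omega\in L_+$ with the following property: for all $\delta>0$, there is $C_\delta$ such that every $y\in X_+$ with $\|y\|_X\leq1$ satisfies $y\leq C_\delta\,\tilde\omega+\beta$ for some $\beta\in L_+$ with $\|\beta\|\leq\delta$. If $\omega$ is an eigenvector of $\Phi$, one can take $\tilde\omega=\omega$.
\end{enumerate}
\end{theorem}

Since $F$ is a finite-dimensional subspace of a solid space, we can fix $\chi\in Y_+$ such that
\begin{equation}
\label{eq:chi}
\pm f\leq\|f\|\,\chi,\qquad\forall f\in F.
\end{equation}
We will mostly use the theorem through the following consequence, which says that a part of $\Phi^ny$ with small mass is small in $X$.

\begin{corollary}
\label{cor:small}
Assume (E) with $r_Y=1$. There exist $C$, $j\geq0$ and $\theta_1<1$ such that, for all $n\geq1$ and all $y\in X_+$ with $\|y\|_X\leq1$,
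\begin{equation}
\label{eq:upper}
\Phi^ny\leq Cn^j\chi+y_n\quad\text{for some $y_n\in X_+$ with }\|y_n\|_X\leq C\theta_1^n,
\end{equation}
and
\begin{equation}
\label{eq:small}
\|e\|_X\leq Cn^j\left(\theta_1^n+\|e\|^\kappa\right)\quad\text{whenever }0\leq e\leq\Phi^ny.
\end{equation}
\end{corollary}

\begin{remark}
The content of Theorem~\ref{thm:main} is that $X$ is solid. A non-solid space with a spectral gap is easily obtained by putting the rate of convergence into the norm, but operators dominated by $\Phi$ need not act on such a space.

The solidity of $Y$ cannot be dropped. The transfer operator of the doubling map converges exponentially fast on Lipschitz densities. However, a solid space containing the constant density contains the bounded functions $\sum_{k\geq0}\zeta^k\cos(2^{k+1}\pi x)$. These are eigenfunctions for every $\zeta\in(-1,1)$, so the operator is not quasi-compact there.
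\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $L$ is not a lattice in general. The next lemma, based on the functional calculus for two positive forms of~\cite{PuszWoronowicz}, replaces the infimum and the Riesz decomposition property.

\begin{lemma}
\label{lem:split}
Let $\alpha,\beta\in L_+$ and $x\in L$.
\begin{enumerate}[i)]
\item If $\pm x\leq\alpha$ and $\pm x\leq\beta$, there exists $\mu\in L_+$ such that $\mu\leq\alpha$, $\mu\leq\beta$ and $\pm x\leq t\alpha+(1+1/t)\mu$ for all $t>0$.
\item If $\pm x\leq\alpha+\beta$, then $x=x'+x''$, where $\pm x'\leq2\alpha$ and $\pm x''\leq2t\alpha+2(1+1/t)\beta$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $\pi$ be the GNS representation of $\alpha+\beta$, with cyclic vector $\Omega$. The map $S\mapsto\langle\Omega,\pi(\cdot)S\Omega\rangle$ is an order isomorphism from the self-adjoint part of $\pi(M)'$ onto $L_{\alpha+\beta}$ \cite[Theorem~2.3.19]{BratteliRobinson}. Let $T$, $1-T$ and $S$ correspond to $\alpha$, $\beta$ and $x$, and set $p=\mathbf 1_{[0,1/2]}(T)$ and $q=1-p$.

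In case {\em i)}, we have $\pm pSp\leq pT$ and $\pm qSq\leq q(1-T)$. The inequality $\pm S\leq T$ also gives $|\langle\xi,S\xi'\rangle|^2\leq\langle\xi,T\xi\rangle\langle\xi',T\xi'\rangle$, so that $\pm(pSq+qSp)\leq t\,qT+t^{-1}pT$. Adding up,
\[
\pm S\leq tT+(1+1/t)\min(T,1-T),
\]
and we let $\mu$ correspond to $\min(T,1-T)$.

In case {\em ii)}, we have $\|S\|\leq1$, $q\leq2T$ and $p\leq2(1-T)$. Let $x'$ correspond to $qSq$. The claim follows from $\pm qSq\leq q$ and $\pm(S-qSq)\leq tq+(1+1/t)p$.
\end{proof}

Dividing $\Phi$ by $r_Y>0$, we assume that $r_Y=1$, and we set $A=\|\Phi\|\geq1$. Distances are taken in $L$ unless indicated otherwise. There are five steps. The first two give a uniform rate on an invariant space $Z$. The third shows that elements of small mass keep a small mass. The space $X$ is built in the fourth, and quasi-compactness is proved in the fifth.

\medskip\noindent\textit{Step 1. A uniform rate.}
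The closed sets
\[
\{(\sigma,a):\ |(\Phi^n\sigma)(a)|\leq k(1-1/k)^n\text{ for all }n\geq0\},\qquad k\geq2,
\]
cover the Banach space $Y\times F^\perp$. By Baire's theorem, one of them contains a product of two balls. Bilinearity and the Hahn--Banach theorem then give $\gamma\in(0,1)$ such that
\begin{equation}
\label{eq:rateY}
\dist(\Phi^n\sigma,F)\leq C\gamma^n\|\sigma\|_Y,\qquad\forall\sigma\in Y,\ n\geq0.
\end{equation}
Choose $c\in(0,1)$ so small that $\gamma_1:=\max(\gamma^c,A^c\gamma^{(1-c)/2})<1$, and define
\[
\kappa=\frac{\log(1/\gamma_1)}{6\log(A/\gamma_1)},\qquad\lambda=\gamma_1^{-\kappa/3}>1,\qquad\Psi=\lambda^{-1/8}\Phi.
\]
The estimate~\eqref{eq:rateY} also holds for $\Psi$. Since $r_Y=1$, the uniform boundedness principle gives $\|\Psi^n\sigma\|\leq C\|\sigma\|_Y$ for all $n$.

\medskip\noindent\textit{Step 2. An invariant space.}
Let $Z$ be the solid space generated by the $\Psi^i\sigma$, with $i\geq0$, $\sigma\in Y_+$ and $\|\sigma\|_Y\leq1$. Then $\|\cdot\|_Z\leq\|\cdot\|_Y$ and $\Psi$ is a contraction of $Z$. We claim that
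\begin{equation}
\label{eq:rateZ}
\dist(\Psi^nz,F)\leq C\gamma_1^n\|z\|_Z,\qquad\forall z\in Z,\ n\geq0.
\end{equation}
If $w$ is a generator of $Z$, then $\Psi^kw=f+e$ with $f\in F$, $\|f\|\leq C$ and $\|e\|\leq C\gamma^k$. By~\eqref{eq:chi}, $\Psi^kw\leq C\chi+|e|$. Summing over generators, we see that every $z$ with $\|z\|_Z\leq1$ satisfies $\pm\Psi^kz\leq C\chi+\beta$, with $\beta\in L_+$ and $\|\beta\|\leq C\gamma^k$. Lemma~\ref{lem:split}~{\em ii)} with $t=\gamma^{k/2}$ gives $\Psi^kz=z'+z''$, where $\|z'\|_Y\leq C$ and $\|z''\|\leq C\gamma^{k/2}$. Hence
\[
\dist(\Psi^{k+l}z,F)\leq C\gamma^l+CA^l\gamma^{k/2},
\]
and~\eqref{eq:rateZ} follows by taking $l=\lfloor cn\rfloor$ and $k=n-l$.

\medskip\noindent\textit{Step 3. Small masses remain small.}
Set $\|z\|_*=\sup_{n\geq0}\|\Psi^nz\|$. We claim that
\begin{equation}
\label{eq:star}
\|z\|_*\leq C\|z\|^{6\kappa}\quad\text{whenever }\|z\|_Z\leq1.
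\end{equation}
Let $f_n$ be a point of $F$ nearest to $\Psi^nz$, so that $\|f_n\|\leq2\|\Psi^nz\|$. By~\eqref{eq:rateZ}, $\|f_{n+1}-\Psi f_n\|\leq C\gamma_1^n$. This difference lies in the finite-dimensional space $F+\Psi F\subset Z$, on which all norms are equivalent. Therefore $\|f_{n+1}\|_Z\leq\|f_n\|_Z+C\gamma_1^n$. Since $\|f_k\|_Z\leq CA^k\|z\|$, we get
\[
\|\Psi^nz\|\leq C\left(A^k\|z\|+\gamma_1^k\right)
\]
for $n\geq k$, and this is trivially true for $n<k$. If $0<\|z\|\leq1$, we obtain~\eqref{eq:star} by taking the largest $k$ such that $A^k\|z\|\leq\gamma_1^k$. If $\|z\|>1$, it suffices to note that $\|z\|_*\leq C$.

\medskip\noindent\textit{Step 4. Construction of $X$.}
Define
\[
\mathcal C_0=\{z\in Z_+:\ \|z\|_Z\leq1\},\qquad\mathcal C_k=\{z\in\mathcal C_0:\ \|z\|_*\leq\lambda^{-3k}\},\quad k\geq1.
\]
Let $X$ be the solid space generated by $\mathcal C_0$ and by the elements
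\begin{equation}
\label{eq:generators}
\lambda^{k+n}\Psi^nz,\qquad k\geq1,\quad z\in\mathcal C_k,\quad0\leq n<k.
\end{equation}
The element~\eqref{eq:generators} has norm at most $\lambda^{-k}$ in $L$ and at most $\lambda^{2k}$ in $Z$. In particular, $X$ is well defined, and $\|\cdot\|_X\leq\|\cdot\|_Z$. These two bounds also prove {\em ii)}. Indeed, if $Y=L_\omega$, then $\tilde\omega=\sum_i\Psi^i\omega$ converges and dominates all generators of $Z$. We use the first bound for large $k$ and the second for the remaining values of $k$.

Taking $n=0$ in~\eqref{eq:generators} shows that $\|z\|_X\leq\lambda^{-k}$ on $\mathcal C_k$. With~\eqref{eq:star}, this gives
\[
\|z\|_X\leq\lambda\|z\|_*^{1/3}\leq C\|z\|^{2\kappa},\qquad\forall z\in\mathcal C_0.
\]
Let now $\|e\|_Z<1$, and choose $\alpha\in\mathcal C_0$ with $\pm e\leq\alpha$. Lemma~\ref{lem:split}~{\em i)} with $\beta=|e|$ provides $\mu\in\mathcal C_0$ with $\|\mu\|\leq\|e\|$, and hence $\|e\|_X\leq t+C(1+1/t)\|e\|^{2\kappa}$. Taking $t=\|e\|^\kappa$ and using homogeneity, we obtain
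\begin{equation}
\label{eq:interp}
\|e\|_X\leq C\|e\|_Z^{1-\kappa}\|e\|^\kappa,\qquad\forall e\in Z,
\end{equation}
which proves {\em i)}.

For $\|z\|_Z\leq1$ and $f_n$ as in Step~3, the difference $\Psi^nz-f_n$ is bounded in $Z$. Thus~\eqref{eq:rateZ} and~\eqref{eq:interp} give
\begin{equation}
\label{eq:rateZX}
\|\Psi^nz-f_n\|_X\leq C\gamma_1^{\kappa n}=C\lambda^{-3n}.
\end{equation}
If $z\in\mathcal C_k$, we also have $\|f_k\|_X\leq C\|f_k\|\leq C\lambda^{-3k}$, so that $\|\lambda^{2k}\Psi^kz\|_X\leq C\lambda^{-k}$. Hence there exists $k_0$ such that
\begin{equation}
\label{eq:top}
\|\lambda^{2k}\Psi^kz\|_X<1,\qquad\forall k\geq k_0,\ z\in\mathcal C_k.
\end{equation}

\medskip\noindent\textit{Step 5. Quasi-compactness.}
Let $\mathcal B$ be the set of sums $\sum_ic_iw_i$, where the $w_i$ are generators of $X$, $c_i\geq0$ and $\sum_ic_i\leq1$. We claim that every generator $w$ satisfies
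\begin{equation}
\label{eq:onestep}
\Psi w\leq\lambda^{-1}w'+z'\quad\text{for some $w'\in\mathcal B$ and $z'\in Z_+$ with }\|z'\|_Z\leq\lambda^{2k_0}.
\end{equation}
If $w\in\mathcal C_0$, or if $w$ has the form~\eqref{eq:generators} with $k<k_0$, we take $w'=0$ and $z'=\Psi w$. Otherwise we take $z'=0$. If $n<k-1$, then $\lambda\Psi w$ is a generator. If $n=k-1$, then $\lambda\Psi w$ is dominated by an element of $\mathcal B$, by~\eqref{eq:top}.

By summation, \eqref{eq:onestep} extends to all $w\in\mathcal B$. We iterate it, using that $\Psi$ is a contraction of $Z$ and that $\sum_i\lambda^{-i}<\infty$. This shows that, if $\|x\|_X<1$, then
\[
\pm\Psi^nx\leq z_n+\lambda^{-n}w_n,\qquad\text{with }z_n\in Z_+,\ \|z_n\|_Z\leq C,\ w_n\in\mathcal B.
\]
In particular, $\Psi$ is power-bounded on $X$. Lemma~\ref{lem:split}~{\em ii)} with $t=\lambda^{-n/2}$ gives $\Psi^nx=x'+x''$, with $\|x'\|_Z\leq C$ and $\|x''\|_X\leq C\lambda^{-n/2}$. We apply $\Psi^n$ or $\Psi^{n+1}$ to this decomposition and use~\eqref{eq:rateZX} for $x'$. It follows that $\dist_X(\Psi^nx,F)\leq C\lambda^{-n/4}$ for all $n$, that is,
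\begin{equation}
\label{eq:final}
\dist_X(\Phi^nx,F)\leq C\lambda^{-n/8}\|x\|_X,\qquad\forall x\in X,\ n\geq0.
\end{equation}

If $Q$ is a bounded projection of $X$ onto $F$, then $\|\Phi^n-Q\Phi^n\|_X\leq C\lambda^{-n/8}$. Hence $r_{ess}(\Phi)\leq\lambda^{-1/8}<1$ on $X$. Since $Y\subset X\subset L$, we have $r(\Phi)\geq r_Y=1$ on $X$, so that $\Phi$ is quasi-compact. Any element $g$ of the peripheral subspace $G$ can be written as $\Phi^ng_n$, where $\|g_n\|_X$ grows at most polynomially, and~\eqref{eq:final} then shows that $g\in F$. Finally, $G\subset F\subset Y$ implies that $r(\Phi)\leq r_Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
The bound~\eqref{eq:upper} follows from the spectral decomposition of $y$, the inclusion $G\subset F$ and~\eqref{eq:chi}. If $0\leq e\leq\Phi^ny$, then Lemma~\ref{lem:split}~{\em ii)} with $t=\theta_1^{n/2}$ gives $e=e'+e''$, with $\|e'\|_Y\leq Cn^j$ and $\|e''\|_X\leq Cn^j\theta_1^{n/2}$. In particular, $\|e'\|\leq\|e\|+Cn^j\theta_1^{n/2}$. We apply Theorem~\ref{thm:main}~{\em i)} to $e'$ and replace $\theta_1$ by $\theta_1^{\kappa/2}$.
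\end{proof}

The following observation will be used to transfer the conclusion of Theorem~\ref{thm:main} to other spaces.

\begin{lemma}
\label{lem:dense}
Let $X\subset X'$ be solid spaces, with $X$ dense in $X'$. If $\Phi$ is quasi-compact on both, then it has the same spectral radius and the same peripheral subspace on both.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Denote the radii by $r,r'$, the peripheral subspaces by $G,G'$, and the spectral projection onto $G'$ by $\Pi'$. Since $G\subset X'$, we have $r\leq r'$. Therefore $\Pi'$ vanishes on the invariant complement of $G$ in $X$. By density, $G'=\Pi'X=\Pi'G$. If $r<r'$, this space would be $\{0\}$. Hence $r=r'$, so that $G\subset G'$ and $G'=\Pi'G=G$.
\end{proof}

\section{Necessity of Lyapunov criteria in weighted spaces}
\label{sec:Lyap}

We now replace the abstract space $X$ by a weighted space. For kernels, the weight is the potential of a kernel which is small on $X$. For maps on the trace class, it is obtained by linearizing the norm of $X$.

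\subsection{Positive kernels}

Let $(E,\mathcal E)$ be a countably generated measurable space, and let $P$ be a non-negative kernel such that $P\mathbf 1$ is bounded. It acts on the space $L$ of finite signed measures by $\Phi\mu=\mu P$. A \textit{weight} is a measurable function $V:E\to[1,\infty)$. We denote by $L^\infty(V)$ the space of measurable functions with finite norm $\sup|f|/V$, and by $L^1(V)$ the solid space of measures with finite norm $|\mu|(V)$. Set
\[
r:=\sup_{x\in E}\ \limsup_{n\to\infty}\,(P^n\mathbf 1(x))^{1/n}.
\]

\begin{theorem}
\label{thm:kernel}
The following properties are equivalent.
\begin{enumerate}[(a)]
\item There exist a weight $W$, a finite-dimensional space $F\subset L^1(W)$ and $\theta\in(0,r)$ such that, in total variation,
\[
\dist(\delta_xP^n,F)\leq W(x)\,\theta^n,\qquad\forall x\in E,\ n\geq0.
\]
\item There exist a weight $V$ with $PV\leq CV$, an integer $N\geq1$, a non-negative measure $m$ with $m(V)<\infty$ and $\theta\in(0,r)$ such that
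\begin{equation}
\label{eq:H}
P^Nf\leq m(f)+\theta^NV\quad\text{for all measurable $f$ with }0\leq f\leq V.
\end{equation}
\item There exists a weight $V$ such that $P$ is quasi-compact on $L^\infty(V)$.
\end{enumerate}
In (c), the spectral radius is necessarily $r$. If (a) holds, then (b) and (c) hold with a weight $V\leq CW$ for which the peripheral subspace of $P$ on $L^1(V)$ is contained in $F$.
\end{theorem}

\begin{remark}
Inequality~\eqref{eq:H} is a domination by a rank one operator, and for $f=V$ it is a Lyapunov inequality. It implies that $P^N$ satisfies Assumption~(H) of~\cite{Villemonais}, with a sublevel set of $V$ as the set $E_K$. The implications (b)$\Rightarrow$(c)$\Rightarrow$(a) are the known direction, and the new one is (a)$\Rightarrow$(b). Note that (a) only involves bounded test functions, and that $P$ need not act on $L^\infty(W)$.
\end{remark}

\begin{remark}
For irreducible aperiodic Markov kernels, the integrability of $W$ can be obtained for free~\cite{NummelinTuominen}. In general, the condition $F\subset L^1(W)$ cannot be removed. Take $E=\{*\}\cup\{0,1,\ldots\}$ and $\nu(k)=2^{-k-1}$, with $\delta_*P=\nu$, $\delta_0P=0$ and $\delta_kP=\delta_{k-1}$ for $k\geq1$. Then $\nu P=\nu/2$, $r=1/2$, and for each $x$ we have $\delta_xP^n\in\mathbb R\nu$ for large $n$. If (c) held, we would have $\nu(V)=PV(*)<\infty$. The measures $\delta_k$ would have no peripheral component, so that $P^nV(k)\leq C\theta^nV(k)$ for some $\theta<1/2$. Integration against $\nu$ gives a contradiction.
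\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
When $P$ is bounded on $L^\infty(V)$, we denote its spectral radius by $r_V$. Clearly $r_V\geq r$.

Assume (b). Let $Kf=m(f)\mathbf 1$, and let $S(x,\cdot)=(\delta_xP^N-m)_+$, which is a kernel by~\cite[Section~2]{DubinsFreedman}. Then $P^N\leq K+S$ and $SV\leq\theta^NV$. By~\cite[Theorem~1]{Villemonais}, for non-negative kernels bounded on $L^\infty(V)$ with $K$ compact, the inequality $P^N\leq K+S$ implies $r_{ess}(P^N)\leq r(S)$. Hence $r_{ess}(P)\leq\theta$, and (c) holds. This argument only requires $\theta<r_V$.

Assume (c). The space $L^1(V)$ is a closed invariant subspace of the dual of $L^\infty(V)$, and the norm of $P^n$ is $\sup P^nV/V$ on both spaces. Thus $P$ is quasi-compact on $L^1(V)$, with spectral radius $r_V$. Let $G$ be its peripheral subspace. Some $\delta_x$ has a non-zero component in $G$, since otherwise $P^nV\leq C\theta^nV$ for some $\theta<r_V$. For this point, $(P^n\mathbf 1(x))^{1/n}\to r_V$. Therefore $r_V=r$, and (a) holds with $F=G$ and $W=CV$.

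Assume finally (a), and set $Y=L^1(W)$, so that $r_Y\geq r$. The distance from a measure $\mu$ to $F$ is the supremum of $\mu(f)$ over the measurable functions $|f|\leq1$ annihilated by $F$. Integrating (a), we get $\dist(\mu P^n,F)\leq|\mu|(W)\theta^n$, so that (E) holds. We normalize $P$ so that $r_Y=1$, and we use the notation of Corollary~\ref{cor:small}, with $\theta_1\geq\theta$ and $A=\sup P\mathbf 1$. Define the kernels
\[
R_n(x,\cdot)=(\delta_xP^n-2A^n\chi)_+,\qquad S_n=P^nR_n\leq P^{2n}.
\]
A point of $F$ nearest to $\delta_xP^n$ has norm at most $2A^n$, so it is dominated by $2A^n\chi$. Hence $R_n\mathbf 1\leq\theta_1^nW$. If $y\in X_+$ and $\|y\|_X\leq1$, then~\eqref{eq:upper} gives
\[
\|yS_n\|\leq Cn^j\chi(R_n\mathbf 1)+\|y_nP^n\|\leq Cn^j\theta_1^n.
\]
By~\eqref{eq:small}, applied at time $2n$ to $e=yS_n$, the norm of $S_n$ on $X$ tends to zero.

Fix $n$ and $\varepsilon>0$ such that $T=2S_n+\varepsilon P$ has norm at most $1/2$ on $X$, and set $V=\sum_{k\geq0}T^k\mathbf 1$. Then
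\[
1\leq V(x)=\sum_{k\geq0}\|\delta_xT^k\|\leq C\|\delta_x\|_X\leq CW(x).
\]
From $TV\leq V$, we get $PV\leq V/\varepsilon$ and $S_nV\leq V/2$. Moreover, $P^{2n}f\leq2A^{2n}\chi(f)+S_nf$ for $f\geq0$. This proves~\eqref{eq:H}, with $N=2n$, $m=2A^{2n}\chi$ and $\theta^N=1/2$.

Since $Y\subset L^1(V)$, we have $r_V\geq1$. The first two parts of the proof then show that (c) holds and that $r=r_V\geq1$, so that (b) holds as well. The last assertion follows from Lemma~\ref{lem:dense}, since $Y\subset X\subset L^1(V)$ and $Y$ is dense in $L^1(V)$.
\end{proof}

\subsection{Positive maps on the trace class}

Let $H$ be a separable Hilbert space and $M=B(H)$, so that $L$ is the space of self-adjoint trace class operators. For $\xi\in H$, we write $[\xi]=|\xi\rangle\langle\xi|$. A \textit{weight} is now a self-adjoint operator $V\geq1$, possibly unbounded. For $\sigma\in L_+$, we set $\sigma(V)=\sup_R\tr(\sigma\min(V,R))$. This quantity is countably additive and lower semicontinuous in $\sigma$. The weighted space is
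\[
L^1(V)=\{V^{-1/2}\tau V^{-1/2}:\ \tau\in L\},\qquad\|V^{-1/2}\tau V^{-1/2}\|_V=\|\tau\|.
\]
It is a solid space, isometrically order isomorphic to $L$. Its positive elements are the $\sigma\in L_+$ with $\sigma(V)<\infty$, and for these $\|\sigma\|_V=\sigma(V)$.

We begin with the analogue of the domination principle of~\cite{Villemonais}.

\begin{proposition}
\label{prop:dom}
Let $\Phi$ and $\Psi$ be bounded operators on $L^1(V)$ such that $0\leq\Phi\leq\Psi$. Then
\[
r_{ess}(\Phi)^2\leq r(\Phi)\,r_{ess}(\Psi).
\]
In particular, $\Phi$ is quasi-compact if $r_{ess}(\Psi)<r(\Phi)$.
\end{proposition}

We will use repeatedly that, for $\sigma\geq0$, $c,d\in B(H)$ and $t>0$,
\begin{equation}
\label{eq:pinch}
(c+d)\sigma(c+d)^*\leq(1+t)\,c\sigma c^*+(1+1/t)\,d\sigma d^*.
\end{equation}

\begin{remark}
Proposition~\ref{prop:dom} is sharp, even for completely positive maps. Let $\dim H=\infty$, $V=1$ and $\theta\in(0,1)$. Let $p$ be a rank one projection and $q=1-p$, and set
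\[
\Phi\sigma=(p+\sqrt\theta q)\sigma(p+\sqrt\theta q),\qquad\Psi\sigma=(1+t)\theta\,q\sigma q+(1+1/t)\,p\sigma p.
\]
Then $\Phi\leq\Psi$, $r(\Phi)=1$, $r_{ess}(\Phi)=\sqrt\theta$ and $r_{ess}(\Psi)=(1+t)\theta$, where $t>0$ is arbitrary.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
We may assume that $V=1$. Let $\theta>r_{ess}(\Psi)$. For large $n$, the image of the set of states under $\Psi^n$ lies within distance $\theta^n$ of a compact set. Hence there is a finite rank projection $p$ such that, with $q=1-p$,
\[
(\Phi^n\sigma)(q)\leq(\Psi^n\sigma)(q)\leq2\theta^n\quad\text{for all states }\sigma.
\]
For $\tau\geq0$, the Cauchy--Schwarz inequality gives the gentle measurement bound (cf.~\cite{Winter})
\[
\|\tau-p\tau p\|\leq\|q\tau\|+\|p\tau q\|\leq2\sqrt{\tau(1)\,\tau(q)}.
\]
Thus $\Phi^n$ is within distance $2(2\theta^n\|\Phi^n\|)^{1/2}$ of the finite rank operator $\sigma\mapsto p(\Phi^n\sigma)p$. We conclude by taking $n$-th roots.
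\end{proof}

\begin{theorem}
\label{thm:quantum}
For a bounded positive operator $\Phi$ on $L$, the following properties are equivalent.
\begin{enumerate}[(a)]
\item Assumption~(E) holds with $Y=L_\omega$, for some faithful state $\omega$.
\item There exist a weight $V$ with compact inverse and constants $b,\theta\geq0$ such that
\begin{equation}
\label{eq:drift}
(\Phi\sigma)(V)\leq\theta\,\sigma(V)+b\tr\sigma,\qquad\forall\sigma\in L^1(V)_+,
\end{equation}
and $\theta$ is smaller than the spectral radius $r_V$ of $\Phi$ on $L^1(V)$.
\item There exists a weight $V$ such that $\Phi$ is quasi-compact on $L^1(V)$.
\end{enumerate}
Under (b), we have $r_{ess}(\Phi)\leq\sqrt{\theta r_V}$ on $L^1(V)$. Under (a), the weight in (b) can be chosen so that $\omega(V)<\infty$, $r_V=r_Y$ and the peripheral subspace is contained in $F$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Assume (b). For $R>1$, let $p=\mathbf 1_{[1,R]}(V)$, which has finite rank, and let $q=1-p$. By~\eqref{eq:pinch}, $\Phi$ is dominated by
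\[
\sigma\mapsto(1+t)\,\Phi(q\sigma q)+(1+1/t)\,\Phi(p\sigma p).
\]
The second term has finite rank, and the first has norm at most $(1+t)(\theta+b/R)$ on $L^1(V)$. We apply Proposition~\ref{prop:dom} and let $t\to0$ and $R\to\infty$. This gives $r_{ess}(\Phi)\leq\sqrt{\theta r_V}$, and hence (c).

Assume (c), and let $G$ be the peripheral subspace. The space $L^1(V)$ contains a faithful state. Adding to it positive elements which dominate a basis of $G$, and normalizing, we get a faithful state $\omega$ such that $G\subset L_\omega\subset L^1(V)$. Then (a) holds with $F=G$.

We now assume (a), with the normalization $r_Y=1$, and we prove (b) in three steps. Let $X$ be given by Theorem~\ref{thm:main}.

\medskip\noindent\textit{Step 1. Two estimates on $X$.}
Let $(p_i)_{i\geq1}$ be finite rank projections increasing to $1$. By Theorem~\ref{thm:main}~{\em ii)}, after passing to a subsequence, $y(1-p_i)\leq2^{-i}\|y\|_X$ for all $y\in X_+$. The weight $V_0=1+\sum_i(1-p_i)$ has a compact inverse, and
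\begin{equation}
\label{eq:V0}
y(V_0)\leq C\|y\|_X,\qquad\forall y\in X_+.
\end{equation}
Next we apply~\eqref{eq:small} to $e=\Phi^ny$, with $n$ large and fixed. If $y\in X_+$ and $\|y\|_X=1$, we obtain $\|\Phi^ny\|_X\leq\frac14+C\|y\|^\kappa\leq\frac12+C\|y\|$. By homogeneity,
\begin{equation}
\label{eq:LY}
\|\Phi^ny\|_X\leq\tfrac12\|y\|_X+C\tr y,\qquad\forall y\in X_+.
\end{equation}

\medskip\noindent\textit{Step 2. A linear Lyapunov functional.}
For $x\in X$, set
\[
\mathcal N(x)=\inf\{\|y\|_X:\ y\in X_+,\ x\leq y\}.
\]
This functional is sublinear. It equals $\|\cdot\|_X$ on $X_+$, vanishes on $-X_+$, and satisfies $\mathcal N(\Phi x)\leq C\mathcal N(x)$. Define $\theta\in(0,1)$ by $\theta^n=3/4$. Since $\theta^n-\Phi^n=\sum_{k<n}\theta^{n-1-k}\Phi^k(\theta-\Phi)$, we have, for $y\in X_+$,
\[
\tfrac34\|y\|_X\leq\mathcal N(\theta^ny-\Phi^ny)+\|\Phi^ny\|_X\leq C\mathcal N(\theta y-\Phi y)+\|\Phi^ny\|_X.
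\]
Together with~\eqref{eq:V0} and~\eqref{eq:LY}, this gives constants $b_0$ and $C_0$ such that
\begin{equation}
\label{eq:MO}
y(V_0)-b_0\tr y\leq C_0\,\mathcal N(\theta y-\Phi y),\qquad\forall y\in X_+.
\end{equation}

We recall the theorem of Mazur and Orlicz~\cite{MazurOrlicz}. Let $\mathcal N'$ be a sublinear functional on a real vector space, and let $(x_i)$ and $(c_i)$ be families of vectors and real numbers. If $\sum t_ic_i\leq\mathcal N'(\sum t_ix_i)$ for all finite sums with $t_i\geq0$, then there is a linear functional $\ell_0\leq\mathcal N'$ such that $\ell_0(x_i)\geq c_i$ for all $i$.

Since $X_+$ is a convex cone, \eqref{eq:MO} is this hypothesis for a family indexed by $X_+$. We obtain a linear functional $\ell_0\leq C_0\mathcal N$ such that $\ell_0(\theta y-\Phi y)\geq y(V_0)-b_0\tr y$ on $X_+$. It is positive, because $\mathcal N$ vanishes on $-X_+$. Setting $\ell=\ell_0+\tr$, we get, for some $b\geq0$ and all $y\in X_+$,
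\begin{equation}
\label{eq:ell}
\tr y\leq\ell(y)\leq C\|y\|_X,\qquad\ell(\Phi y)+y(V_0)\leq\theta\,\ell(y)+b\tr y.
\end{equation}

\medskip\noindent\textit{Step 3. From the functional to an operator.}
The functional $\ell$ need not be given by a weight. We replace it by its regular part, in the sense of Simon~\cite{Simon}.

The set $D=\{\xi\in H:\ [\xi]\in X\}$ is a vector space, since $[\xi+\xi']\leq2[\xi]+2[\xi']$. It is dense, since it contains the eigenvectors of $\omega$. Let $\mathcal H$ be the completion of $D$ for the Hilbertian norm $\ell([\xi])^{1/2}\geq\|\xi\|$, and let $J:\mathcal H\to H$ be the contraction which extends the inclusion. Its range is dense, so that $V=(JJ^*)^{-1}$ is a weight. The polar decomposition reads $J=V^{-1/2}U$, where $U$ vanishes on $\ker J$ and maps $(\ker J)^\perp$ isometrically onto $H$. This has two consequences.

First, $[\xi](V)\leq\ell([\xi])$ for $\xi\in D$. Any $y\in X_+$ is a sum $\sum_i[\xi_i]$, where $\xi_i\in D$ by solidity. Since $\ell$ is positive, $\sum_i\ell([\xi_i])\leq\ell(y)$, and hence
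\begin{equation}
\label{eq:Vell}
y(V)\leq\ell(y),\qquad\forall y\in X_+.
\end{equation}
In particular, $X\subset L^1(V)$.

Second, any $\xi$ in the domain of $V^{1/2}$ is equal to $Ju$ for some $u\in(\ker J)^\perp$. Approximating $u$ in $\mathcal H$, we find $\xi_k\in D$ such that $V^{1/2}\xi_k\to V^{1/2}\xi$ and $\ell([\xi_k])\to[\xi](V)$. In particular, $X$ is dense in $L^1(V)$.

By~\eqref{eq:ell} and~\eqref{eq:Vell},
\[
(\Phi[\xi_k])(V)+[\xi_k](V_0)\leq\theta\,\ell([\xi_k])+b\|\xi_k\|^2.
\]
By lower semicontinuity of the left-hand side,
\[
(\Phi[\xi])(V)+[\xi](V_0)\leq\theta\,[\xi](V)+b\|\xi\|^2.
\]
Summing over a spectral decomposition of $\sigma$, we obtain~\eqref{eq:drift}. The same inequality shows that $V_0\leq(\theta+b)V$ in the sense of forms, so that $V^{-1}$ is compact. Since $Y\subset L^1(V)$, we have $\omega(V)<\infty$ and $r_V\geq1>\theta$. This proves (b), and the remaining assertions follow from Lemma~\ref{lem:dense}.
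\end{proof}

\section{Applications to quasi-stationary states and quantum Markov chains}
\label{sec:applis}

In this last section, $\Phi$ is a positive operator which does not increase mass, and which describes one step of an absorbed classical or quantum Markov chain. Starting from a state $\sigma$, the probability of surviving $n$ steps is $(\Phi^n\sigma)(1)$, and the conditioned state is $\Phi^n\sigma/(\Phi^n\sigma)(1)$. A state $\rho$ is \textit{quasi-stationary} if $\Phi\rho=r\rho$ for some $r>0$. We say that a sequence $(u_n)$ \textit{decays exponentially} if $\limsup|u_n|^{1/n}<1$.

Absorbed chains are considered in Section~\ref{sec:qss}, and conservative quantum chains in Section~\ref{sec:kendall}.

\subsection{Convergence to quasi-stationary states}
\label{sec:qss}

Theorem~\ref{thm:quantum}, with $\omega=\rho$ and $F=\mathbb R\rho$, gives the following result.

\begin{corollary}
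\label{cor:qss}
Let $M=B(H)$ with $H$ separable, and let $\rho$ be a faithful quasi-stationary state, with eigenvalue $r$. Assume that, for every state $\sigma\in L_\rho$ and every $a\in B(H)$, the sequence
\[
r^{-n}\left((\Phi^n\sigma)(a)-(\Phi^n\sigma)(1)\,\rho(a)\right)
\]
decays exponentially. Then~\eqref{eq:drift} holds for some $\theta<r$ and some weight $V$ with compact inverse such that $\rho(V)<\infty$. Moreover, there exist $\gamma<1$ and a bounded positive functional $\eta$ on $L^1(V)$ such that
\[
\|r^{-n}\Phi^n\sigma-\eta(\sigma)\rho\|_V\leq C\gamma^n\|\sigma\|_V,\qquad\forall\sigma\in L^1(V),\ n\geq0.
\]
\end{corollary}

Since $r^{-n}(\Phi^n\sigma)(1)$ is bounded for $\sigma\in L_\rho$, the hypothesis holds as soon as each conditioned expectation converges exponentially fast to $\rho(a)$.

Theorem~\ref{thm:main} can also be used to construct quasi-stationary states, on any von Neumann algebra and without a weight. The perturbation argument is in the spirit of~\cite{KellerLiverani}.

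\begin{proposition}
\label{prop:holes}
Assume that $\Phi$ preserves mass and has an invariant state $\rho$ such that $(\Phi^n\sigma)(a)-\sigma(1)\rho(a)$ decays exponentially for all $\sigma\in L_\rho$ and $a\in M$. Then there exists $\varepsilon>0$ such that every operator $\Gamma$ with
\[
0\leq\Gamma\leq\Phi\quad\text{and}\quad(\Gamma\rho)(1)\geq1-\varepsilon
\]
has a quasi-stationary state $\nu$, whose eigenvalue $r$ satisfies
\[
\|r^{-n}\Gamma^n\sigma-\eta(\sigma)\nu\|\leq C\gamma^n\|\sigma\|_{L_\rho},\qquad\forall\sigma\in L_\rho,\ n\geq0,
\]
for some $\gamma<1$ and some positive functional $\eta$ with $\eta(\rho)>0$.
\end{proposition}

Hard killing is allowed: in the classical case, $\Gamma$ may be the chain killed upon entering any measurable set of stationary measure at most $\varepsilon$.

\begin{proof}[Proof of Proposition~\ref{prop:holes}]
We apply Theorem~\ref{thm:main} with $Y=L_\rho$ and $F=\mathbb R\rho$. Then $\Phi^n$ converges in operator norm on $X$ to a projection $\Pi$ onto $\mathbb R\rho$. By standard perturbation theory, there is $\delta_0>0$ with the following property. If an operator is within distance $\delta_0$ of $\Pi$, then its spectrum outside the closed disc of radius $1/2$ is a single algebraically simple eigenvalue, whose spectral projection does not vanish at $\rho$.

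The operator $\Phi^n-\Gamma^n$ is a positive contraction of $L$, and $(\Phi^n-\Gamma^n)\rho=\sum_{k<n}\Gamma^k(\rho-\Gamma\rho)$ has mass at most $n\varepsilon$. By Theorem~\ref{thm:main}~{\em ii)} and~\eqref{eq:small}, for all $\delta>0$,
\[
\|\Phi^n-\Gamma^n\|_X\leq Cn^j\left(\theta_1^n+(C_\delta n\varepsilon+\delta)^\kappa\right).
\]
Choosing $n$, then $\delta$, then $\varepsilon$, we ensure that $\|\Gamma^n-\Pi\|_X\leq\delta_0$. Hence $\Gamma$ is quasi-compact on $X$, with a one-dimensional peripheral subspace. By the Krein--Rutman theorem, this subspace is spanned by a state $\nu$ with eigenvalue $r=r(\Gamma)$. The operators $r^{-k}\Gamma^k$ converge exponentially fast to the spectral projection $\eta(\cdot)\nu$, which is therefore positive, and $\eta(\rho)\neq0$.
\end{proof}

\subsection{Geometric ergodicity of quantum channels}
\label{sec:kendall}

Let $H$ be separable, and let $\Phi$ be a \textit{channel}, that is, a completely positive and trace preserving map. A closed subspace of $H$ is \textit{invariant} if $\Phi$ preserves the set of states supported in it. The support of an invariant state is an invariant subspace. We say that $\Phi$ is \textit{irreducible and aperiodic} if no power $\Phi^d$, $d\geq1$, has an invariant subspace other than $\{0\}$ and $H$.

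Given a unit vector $\psi$, we set $p=[\psi]$, $q=1-p$ and $\Gamma\sigma=q(\Phi\sigma)q$. We start the chain from $p$ and measure the projection $p$ after each step. The first time $\tau_\psi$ at which the outcome is positive is the monitored return time (see~\cite{GrunbaumEtAl}). Its law is given by $\mathbb P(\tau_\psi>n)=\tr\Gamma^np$.

\begin{theorem}
\label{thm:kendall}
For an irreducible and aperiodic channel $\Phi$, the following properties are equivalent.
\begin{enumerate}[(a)]
\item There exists an invariant state $\rho$ such that, for all $a,a'\in B(H)$, the correlation
\[
\tr\left(a\,\Phi^n(\rho^{1/2}a'\rho^{1/2})\right)-\rho(a)\rho(a')
\]
decays exponentially, at a rate which may depend on $a$ and $a'$.
\item The drift condition~\eqref{eq:drift} holds for some $\theta<1$ and some weight with compact inverse.
\item There exist a weight $V$, a state $\rho\in L^1(V)$ and $\gamma<1$ such that
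\[
\|\Phi^n\sigma-\rho\|_V\leq C\gamma^n\sigma(V)\quad\text{for all states $\sigma\in L^1(V)$ and all }n\geq0.
\]
\item For some unit vector $\psi$, the return time $\tau_\psi$ has an exponential moment.
\end{enumerate}
\end{theorem}

\begin{remark}
Property (a) holds if the dual map $\Phi^*$ has a spectral gap for the KMS inner product $\tr(a^*\rho^{1/2}a'\rho^{1/2})$. Conversely, assume (c) and that $\Phi^*$ is symmetric for this inner product. The spectral measure of every centred observable then has moments of order $O(\gamma^n)$, so it is supported in $[-\gamma,\gamma]$. For such channels, a spectral gap is therefore equivalent to the existence of a Lyapunov operator, as for reversible Markov chains~\cite{RobertsRosenthal,KontoyiannisMeyn}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:kendall}]
Let (Q) be the property that $\Phi$ is quasi-compact on $L^1(V)$ for some weight $V$. We prove that (c)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(Q)$\Rightarrow$(c) and that (Q)$\Leftrightarrow$(d). Since $\Phi$ preserves the trace, its spectral radius is at least $1$ on any $L^1(V)$ on which it is bounded. Under (Q), the Krein--Rutman theorem shows that this radius is $1$ and that $L^1(V)$ contains an invariant state. By irreducibility, invariant states are faithful.

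\medskip\noindent\textit{Step 1. (c)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(Q).}
We have $L_\rho=\{\rho^{1/2}a'\rho^{1/2}:\ a'=a'^*\in B(H)\}$. Under (c), the state $\rho$ is invariant and $L_\rho\subset L^1(V)$, which gives (a). Property (a) implies (E) with $Y=L_\rho$, $F=\mathbb R\rho$ and $r_Y=1$. The two other implications are then given by Theorem~\ref{thm:quantum}.

\medskip\noindent\textit{Step 2. (Q)$\Rightarrow$(c).}
We follow the Perron--Frobenius argument of~\cite{EvansHoeghKrohn,Groh}. Let $\rho\in L^1(V)$ be an invariant state. If $g\in L$ is fixed by $\Phi^d$, then so are $g_+$ and $g_-$, by uniqueness of the Jordan decomposition. Their supports are orthogonal and invariant under $\Phi^d$, so one of them vanishes. Applying this to $g-(\tr g)\rho$, we see that the fixed points of $\Phi^d$ are the multiples of $\rho$.

The algebra $B(H)$ embeds in the dual of the complexification of $L^1(V)$. By quasi-compactness, $\Phi^*$ has finitely many eigenvalues of modulus one on $B(H)$, and its fixed points are the scalars.

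Let $\Phi g=\zeta g$, with $g\neq0$ and $|\zeta|=1$, and choose $a\in B(H)$ with $g(a)\neq0$. A weak$^*$ cluster point $u$ of $\frac1n\sum_{k<n}\zeta^{-k}\Phi^{*k}a$ satisfies $\Phi^*u=\zeta u$ and $g(u)\neq0$. The Schwarz inequality gives $\Phi^*(u^*u)\geq u^*u$, and equality holds because $\rho$ is faithful and invariant. Thus $u^*u$ is a non-zero scalar. By the equality case in the Schwarz inequality~\cite{Choi}, $\Phi^*(a'u)=\Phi^*(a')\Phi^*(u)$ for all $a'$. Hence $u^k$ is an eigenvector for $\zeta^k$, for every $k\geq1$. It follows that $\zeta$ is a root of unity, so that $g$ is a multiple of $\rho$.

Finally, $\Phi$ is a contraction of $L$, so it has no Jordan block on its peripheral subspace. This subspace is therefore $\mathbb R\rho$, which gives (c).

\medskip\noindent\textit{Step 3. (Q)$\Rightarrow$(d).}
Let $\psi$ be a unit vector in the domain of $V^{1/2}$. By~\eqref{eq:pinch},
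\[
\Gamma\sigma\leq(1+t)\,\Phi\sigma+(1+1/t)\,(\Phi\sigma)(p)\,p,\qquad\forall\sigma\geq0.
\]
For small $t$, the operator on the right has essential spectral radius $(1+t)r_{ess}(\Phi)<1$ on $L^1(V)$. Suppose that $r(\Gamma)\geq1$. By Proposition~\ref{prop:dom}, $\Gamma$ is quasi-compact, so $\Gamma\sigma=r(\Gamma)\sigma$ for some state $\sigma$. Taking traces, we find that $r(\Gamma)=1$ and $(\Phi\sigma)(p)=0$. Then $\Phi\sigma=\Gamma\sigma=\sigma$ is an invariant state which is not faithful, a contradiction. Hence $r(\Gamma)<1$, which gives (d).

\medskip\noindent\textit{Step 4. (d)$\Rightarrow$(Q).}
Choose $\theta\in(0,1)$ such that $\sum_n\theta^{-n}\tr\Gamma^np<\infty$. Set $\Lambda\sigma=\Phi(q\sigma q)$ and, for $\sigma\geq0$,
\[
v(\sigma)=\sum_{n\geq0}\theta^{-n}\tr\Lambda^n\sigma.
\]
Then $v(\Lambda\sigma)\leq\theta v(\sigma)$ and $v(p)=1$. Moreover, $v(\Phi p)<\infty$, because $\Lambda^n\Phi=\Phi\Gamma^n$. By~\eqref{eq:pinch},
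\begin{equation}
\label{eq:last}
\Phi\sigma\leq(1+t)\,\Lambda\sigma+(1+1/t)\,\sigma(p)\,\Phi p,\qquad\forall\sigma\geq0,
\end{equation}
so that $\Phi$ preserves the set $\{v<\infty\}$.

The quadratic form $\xi\mapsto v([\xi])$ is closed, being a sum of bounded positive forms. The closure of its domain contains $\psi$ and is invariant, so it equals $H$. Thus $v(\sigma)=\sigma(V)$ for a weight $V$. On $L^1(V)$, the right-hand side of~\eqref{eq:last} has essential spectral radius at most $(1+t)\theta$, which is smaller than $1$ for small $t$. Proposition~\ref{prop:dom} gives (Q).
\end{proof}

\end{document}
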